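# Locking the Efimov Three-Body Parameter to a Rabi Drive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has shown that a Rabi drive on an impurity atom shifts the three-body parameter of the Efimov trimers it forms with two bosons, and has suggested that their losses barely change. We derive the exact relation between the bare and dressed spectra for zero-range interactions, at any mass ratio and detuning. It contains a critical inelasticity $\eta_c$. Averaged over the Rabi frequency, the dressed inelasticity equals the smaller of $\eta_c$ and the bare value $\eta$. For $\eta>\eta_c$, the three-body parameter locks to the drive and can be given any value. We obtain explicit formulas at large detuning of either sign. For boson-impurity mass ratios of at least 4, we show that $\eta_c$ tends to zero at large negative detuning, at least as fast as the square of the ratio of Rabi frequency to detuning. The drive then makes the Efimov levels arbitrarily sharp, even if the undriven system is perfectly absorbing at short range.

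---

Three particles with resonant interactions support a geometric ladder of bound states [1]. In a cold gas, this ladder is fixed by two numbers: the three-body parameter $\kappa_*$, which sets the energies, and the inelasticity $\eta$, which sets the relative widths [2]. Neither is usually under experimental control. The first is tied to the van der Waals length [3], while the second is large in the otherwise favorable Cs-Li mixture, where $\eta\approx0.6$–$0.9$ [4].

External fields offer a way around this. For polar molecules, microwave shielding has been predicted to give a field-dependent three-body parameter [5]. For atoms, Sykes, Landa, and Petrov [6] studied a modulated scattering length in the Born-Oppenheimer (BO) approximation. They found that it induces resonances of adjustable width, which modify the three-body parameter and can reduce losses. More recently, Zulli, Mulkerin, Parish, and Levinsen [7] considered a Rabi-coupled impurity. Using numerics and a BO phase equation, they found a universal shift of $\kappa_*$ with a weak log-periodic modulation. Their dressed inelasticity only oscillated slightly about $\eta$, so they expected losses to be nearly unaffected.

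In this Letter, we replace the BO description of the Rabi-coupled problem by an exact law. It shows that the behavior found in Ref. [7] is one of two regimes, separated by a sharp transition. In the other regime, the three-body parameter follows the drive and the losses are reduced. We then calculate the dressed spectrum analytically on both sides, with controlled errors. At negative detuning we build on the theory of narrow Feshbach resonances, for which the three-body parameter is known [8–10] and losses are known to scale inversely with the effective range [11]. Complete derivations are given in the Supplemental Material (SM).

*Model.—* We use the model of Ref. [7] in the zero-range limit, with $\hbar=1$. Two identical bosons of mass $M$ interact with the $\uparrow$ state of an impurity of mass $m$, with scattering length $a$. A drive with Rabi frequency $\Omega_0$ and detuning $\Delta_0$ couples this state to a non-interacting $\downarrow$ state. The dressed energies are $\epsilon_\pm=(\Delta_0\pm\sqrt{\Omega_0^2+\Delta_0^2})/2$. The lower state has the $\uparrow$ fraction $u^2=(1+\Delta_0/\sqrt{\Omega_0^2+\Delta_0^2})/2$, and $v^2=1-u^2$. With $m_r=mM/(m+M)$, we define

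$$K=\sqrt{2m_r(\epsilon_+-\epsilon_-)},\qquad R=\frac{v^2}{2u^2K}. \tag{1}$$

The lower dressed state has a scattering resonance at $1/a=v^2K$, with range parameter $R$ [7,12]. We remain on this resonance throughout.

Let $\gamma_k$ be the $s$-wave three-body vertex function of Ref. [7], and set $\sin\nu=M/(M+m)$, $p=k\cos\nu$, and $\varphi=p^2\gamma_k$. At the threshold energy $\epsilon_-$, the three-body equation is

$$u^2\hat\Lambda\varphi+v^2(\mu-X_K)\varphi=0. \tag{2}$$

Here $\hat\Lambda=1-X_0$ and $\mu=(\sqrt{K^2+p^2}-K)/p$. The operator $X_\kappa$ acts with measure $dq/q$ through the kernel

$$X_\kappa(p,q)=\frac{1}{\pi\sin2\nu}\ln\frac{p^2+q^2+2pq\sin\nu+\kappa^2\cos^2\nu}{p^2+q^2-2pq\sin\nu+\kappa^2\cos^2\nu}. \tag{3}$$

In terms of $t=\ln(p/K)$, we have $\hat\Lambda e^{ist}=\Lambda(s)e^{ist}$ with

$$\Lambda(s)=1-\frac{2\sinh\nu s}{s\sin2\nu\,\cosh(\pi s/2)}. \tag{4}$$

Its positive zero $s_0$ gives the Efimov factor $\lambda=e^{\pi/s_0}$, and we write $\Lambda'\equiv\Lambda'(s_0)>0$.

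Equation (2) reduces to $\hat\Lambda\varphi=0$ at both large and small momenta. The bare parameters enter through the usual boundary condition [2,13], and the dressed ones are read off at the opposite end:

$$\begin{aligned}
\varphi&\propto\sin(s_0t-\Phi), & \Phi&=s_0\ln\frac{\kappa_*}{2K}+i\eta & &(p\to\infty),\\
\varphi&\propto\sin(s_0t-\Phi_{\rm eff}), & \Phi_{\rm eff}&=s_0\ln\frac{\kappa_{\rm eff}}{2K}+i\eta_{\rm eff} & &(p\to0).
\end{aligned} \tag{5}$$

Both phases are defined modulo $\pi$. The standard matching to finite energy places the highly excited trimers at $E-\epsilon_-\simeq-(\kappa_{\rm eff}^2/2m_r)\lambda^{-2n}e^{2i\eta_{\rm eff}/s_0}$.

*Exact dressing law.—* Equation (2) is real and symmetric, and therefore has a conserved current. Together with a count of its solutions, this implies (see SM)

$$\tan(\Phi_{\rm eff}-\theta)=\tanh\eta_c\,\tan(\Phi-\alpha). \tag{6}$$

The angles $\theta,\alpha$ and the number $\eta_c\in[0,\infty]$ depend only on $\Delta_0/\Omega_0$ and $M/m$. Equation (6) holds for all values of these ratios and all bare losses. Taking $\eta\to\infty$ shows that $\eta_c$ is the dressed inelasticity of a perfectly absorbing system.

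The underlying picture, of scattering in one dimension through the region $p\sim K$, was used at the BO level in Refs. [6,7]. Maps of the Möbius form (6) also describe the running of three-body couplings [14].

*Locking the three-body parameter.—* With $r=e^{-2\eta_c}$ and $w=e^{2i(\Phi-\alpha)}$, Eq. (6) reads $e^{2i(\Phi_{\rm eff}-\theta)}=(w+r)/(1+rw)$. Expanding the logarithm gives two different convergent series:

$$\Phi_{\rm eff}=\Phi+\theta-\alpha+\sum_{n\ge1}\frac{(-r)^n}{n}\sin[2n(\Phi-\alpha)],\qquad \eta<\eta_c, \tag{7}$$

$$\Phi_{\rm eff}=\theta+i\eta_c+i\sum_{n\ge1}\frac{(-1)^n}{n}\sinh(2n\eta_c)\,e^{2in(\Phi-\alpha)},\qquad \eta>\eta_c. \tag{8}$$

Multiplying $\Omega_0$ by $\lambda^2$ at fixed $\Delta_0/\Omega_0$ takes $w$ once around a circle. Both sums average to zero over this period of $\ln\Omega_0$, which yields the sum rule

$$\langle\eta_{\rm eff}\rangle=\min(\eta,\eta_c). \tag{9}$$

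The extremes of $|w+r|/|1+rw|$ on the circle give the sharp bounds

$$\tanh\eta\,\tanh\eta_c\le\tanh\eta_{\rm eff}\le\min\left(\frac{\tanh\eta}{\tanh\eta_c},\frac{\tanh\eta_c}{\tanh\eta}\right). \tag{10}$$

Equation (7) explains the numerical observations of Ref. [7]. The mean shift of $\ln\kappa_*$ is independent of $\eta$, its modulation grows with $\eta$ (as $\cosh2\eta$ in the first harmonic), and $\eta_{\rm eff}$ oscillates about $\eta$. In this regime, varying $\Omega_0$ at fixed $\Delta_0/\Omega_0$ never moves $\kappa_{\rm eff}$ through a full factor $\lambda$.

For $\eta>\eta_c$, the term $\Phi$ is absent from Eq. (8). Now $\kappa_{\rm eff}/K$, instead of $\kappa_{\rm eff}/\kappa_*$, is the periodic quantity. The three-body parameter is thus *locked* to the drive, and one period of $\ln\Omega_0$ sweeps it continuously through every possible value. At the transition $\eta=\eta_c$, the dressed inelasticity diverges once per period, at $w=-r$.

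*Large positive detuning.—* We first show that the unlocked regime occurs at every mass ratio. With $\sigma=(z+z')/2$, define

$$B(z,z')=\frac{\Gamma(\sigma-\frac12)}{4\sqrt\pi}+\frac{(\cos\nu)^{2\sigma-1}}{2\pi}\,\Gamma\!\left(\tfrac{1+z}{2}\right)\Gamma\!\left(\tfrac{1+z'}{2}\right){}_2F_1\!\left(\tfrac{1+z}{2},\tfrac{1+z'}{2};\tfrac32;\sin^2\nu\right). \tag{11}$$

For $v^2\simeq\Omega_0^2/4\Delta_0^2\ll1$, the mean shift and the modulation amplitude are

$$\theta-\alpha=-\frac{v^2}{\Lambda'}\,\partial_\sigma B(\sigma+is_0,\sigma-is_0)\big|_{\sigma=0}+O(v^4), \tag{12}$$

$$r=\frac{v^2}{\Lambda'}\,\big|\Gamma(is_0)B(is_0,is_0)\big|+O(v^4). \tag{13}$$

Hence $\eta_c\to\infty$ as $v\to0$. For $M\gg m$, Eq. (12) increases the binding energies by a factor of about $1+1.18v^2$. This is close to the trend $1/u^2$ noticed in Ref. [7].

*Large negative detuning.—* For $u^2\simeq\Omega_0^2/4\Delta_0^2\ll1$, the impurity is mostly in the $\downarrow$ state. The $\uparrow$ dimer, of size $1/K$, then acts as the closed channel of a narrow resonance with $R\gg1/K$. Let $a_{ad}$ be the complex boson-dimer scattering length of the *undriven* system at $a=1/K$. We find

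$$s_0\ln\frac{\kappa_{\rm eff}}{\kappa_0}+i\eta_{\rm eff}=-\mathcal C\,\frac{a_{ad}}{R}+O(u^4\ln u), \tag{14}$$

$$\mathcal C=\frac{2}{\cos\nu}\left(\frac{2\nu}{\sin2\nu}-1\right)\coth\pi s_0 . \tag{15}$$

Here $\kappa_0$ is the narrow-resonance three-body parameter of Endo and Castin [10], evaluated at the induced range $R$:

$$s_0\ln\frac{\kappa_0R}{2}=\arg\frac{\Gamma(1+2is_0)}{\Gamma(1+is_0)\Gamma(2+is_0)}+\frac12\,\mathcal P\!\!\int_{-\infty}^{\infty}\!ds\,\ell(s)\coth\pi(s_0-s), \tag{16}$$

modulo $\pi$, with $\ell(s)=\ln[\Lambda(s)(s^2+1)/(s^2-s_0^2)]$.

Equation (14) requires only that the undriven system has no bound state or zero-energy resonance exactly at the atom-dimer threshold. We prove that this condition holds for all $0<\eta\le\infty$ when $M\ge4m$. For smaller mass ratios, or for $\eta=0$, it is a hypothesis.

Equation (14) has two main consequences. First, the bare three-body parameter drops out at leading order, and $\kappa_{\rm eff}\propto1/R\propto\Omega_0^2/|\Delta_0|^{3/2}$. At fixed detuning, changing $\Omega_0$ by only $\sqrt\lambda$ covers a full Efimov period. It was argued in Ref. [7] that $R$, being a low-energy quantity, does not set a three-body parameter. We see that it does so once $KR\gg1$.

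Second, the losses vanish with $u$:

$$\eta_{\rm eff}=2\mathcal Cu^2K\,|{\rm Im}\,a_{ad}|+O(u^4\ln u),\qquad \eta_c=2\mathcal C\,C_2\,u^2+O(u^4\ln u). \tag{17}$$

Here $C_2$ is the value of $K|{\rm Im}\,a_{ad}|$ at $\eta\to\infty$. It depends only on $M/m$, and is the coefficient of the cotangent in Efimov's law for $a_{ad}$, studied numerically for mixtures in Ref. [15]. Thus, for $M\ge4m$, any system with $\eta>0$ is locked at sufficiently negative detuning, and its relative level widths become arbitrarily small. This includes $\eta=\infty$, where the undriven system has no Efimov levels at all.

*Discussion.—* For Cs-Li, we have $s_0\approx1.99$, $\mathcal C\approx24.7$, and $\kappa_0R\approx0.61$. The last value agrees with the asymptotic energy $-0.194/mR^{*2}$ reported in Ref. [7] for the undriven two-channel model. The locked regime can be recognized by loss resonances that narrow and keep moving as $|\Delta_0|/\Omega_0$ increases.

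The suppression has a cost. Equation (14) is accurate only for $\mathcal C|a_{ad}|\ll R$, and the binding-energy scale in Cs-Li is then $\kappa_0^2/2m_r\approx1.5u^4|\Delta_0|$. Reducing $\eta_{\rm eff}$ tenfold therefore lowers this scale a hundredfold, which makes very strong suppression experimentally demanding. Locking itself requires only $\eta_c<\eta$. We have not evaluated $\theta$, $\alpha$, and $\eta_c$ at intermediate detuning. By Eq. (6), two real solutions of Eq. (2) at a given $\Delta_0/\Omega_0$ suffice to determine them, and hence the dressed parameters for all $\kappa_*$, $\eta$, and $\Omega_0$.

---

# SUPPLEMENTAL MATERIAL

We set $K=1$, so that $t=\ln p$. The symbol $\lesssim$ denotes an inequality up to a constant that does not depend on $u$ or on the momenta.

## Derivation of the threshold equation

Write $E=\epsilon_--\kappa^2/2m_r$, $\kappa_+^2=\kappa^2+1$, and $Q^2=k^2+k'^2+2\mathbf k\cdot\mathbf k'\sin\nu$. For zero range, Eqs. (5) and (8) of Ref. [7] become

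$$\left[u^2\sqrt{\kappa^2+p^2}+v^2\sqrt{\kappa_+^2+p^2}-\frac1a\right]\gamma_{\mathbf k}=\int\frac{d^3k'}{2\pi^2}\left[\frac{u^2}{\kappa^2+Q^2}+\frac{v^2}{\kappa_+^2+Q^2}\right]\gamma_{\mathbf k'} . \tag{S1}$$

Integrating over angles at $\kappa=0$ and $1/a=v^2$ gives Eq. (2).

Let $G(t)=(\pi\sin2\nu)^{-1}\ln[(\cosh t+\sin\nu)/(\cosh t-\sin\nu)]$, whose Fourier transform is $1-\Lambda(s)$. Then $X_0=G(t-t')$. For $p=\kappa\sinh x$ and $q=\kappa\sinh x'$, we have

$$X_\kappa(p,q)=G(x-x')-G(x+x'). \tag{S2}$$

The undriven equation at unitarity is therefore solved by $\varphi=\tanh x\,\sin s_0x$, which tends to $\sin[s_0\ln(2p/\kappa)]$ for $p\gg\kappa$ [13]. For $p,\kappa\ll\min(1,1/R)$, Eq. (S1) reduces to $u^2$ times the undriven equation. Matching to Eq. (5) gives the spectrum quoted in the main text.

Equation (3) implies the bounds

$$0\le X_1\lesssim\frac{pq}{1+p^2+q^2},\qquad 0\le X_0-X_1\lesssim\frac{pq}{(p^2+q^2)(1+p^2+q^2)} . \tag{S3}$$

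## Derivation of the dressing law

### Conserved current

For a symmetric kernel $X$, define

$$J_T[\varphi_1,\varphi_2]=\int_{t<T}\!dt\int_{t'>T}\!dt'\,X(t,t')\,[\varphi_1(t)\varphi_2(t')-\varphi_2(t)\varphi_1(t')].$$

Differentiation gives

$$\frac{dJ_T}{dT}=\varphi_1\,X\varphi_2-\varphi_2\,X\varphi_1 . \tag{S4}$$

Suppose that $X\to G$ and $\varphi_j\to A_j\sin s_0t-B_j\cos s_0t$ at one end of the $t$ axis. Since $\int_0^\infty tG(t)\sin(s_0t)\,dt=\Lambda'/2$, at that end

$$J_T\to\tfrac12\Lambda'\,(A_1B_2-A_2B_1). \tag{S5}$$

### Counting solutions

For $s>0$, the derivative of $\ln(1-\Lambda)$ is $\nu\coth\nu s-1/s-(\pi/2)\tanh(\pi s/2)$. This is negative because $\coth x-1/x<\tanh x$ and $\nu<\pi/2$. Since $\Lambda(0)<0$, the only real zeros of $\Lambda$ are the simple zeros $\pm s_0$. We fix $0<\beta<1$ such that there are no others in $|{\rm Im}\,s|\le\beta$.

We use a standard theorem [16]. Consider one plus a convolution with an integrable kernel, restricted to a half-line. If its symbol has no zeros, this operator is Fredholm, with index equal to minus the winding number of the symbol. Compact perturbations do not change the index.

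On functions decaying as $e^{-\beta|t|}$, the relevant symbol is $\Lambda(s\pm i\beta)$, which winds once. This gives a simple counting rule:

* Each end of the $t$ axis at which an operator reduces to $\hat\Lambda$ contributes $-1$ to the index.
* Each oscillating amplitude admitted in its domain contributes $+1$.

Let $\mathcal X_0$ be the space of functions that are $O(e^{-\beta|t|})$. Let $\mathcal X$ be its extension by the four amplitudes $A_\pm,B_\pm$ at $t\to\pm\infty$. Equation (2) reads $d\,\varphi=X\varphi$, with $d=u^2+v^2\mu>0$ and $X=u^2X_0+v^2X_1$. By Eq. (S3),

$$\int dt'\,|d^{-1}X-X_0|\lesssim e^{-|t|}$$

at fixed $u$. The kernel is also smooth, so $d^{-1}X-X_0$ is compact from $\mathcal X$ to $\mathcal X_0$. Hence $1-d^{-1}X:\mathcal X\to\mathcal X_0$ has index $4-2=2$.

Suppose that there are $n_0$ independent solutions $\varphi_j$ with all four amplitudes zero. By symmetry of $X$, each functional $f\mapsto\int\varphi_j\,d\,f\,dt$ vanishes on the range of $1-d^{-1}X$. There are thus at least $2+n_0$ solutions, and their amplitudes span a space of dimension at least two.

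For any two solutions, $J_T$ is constant by Eq. (S4). Since $X\to G$ at $+\infty$ and $X\to u^2G$ at $-\infty$,

$$(A_1B_2-A_2B_1)_+=u^2(A_1B_2-A_2B_1)_- . \tag{S6}$$

The amplitudes therefore form an isotropic subspace of a four-dimensional symplectic space, so its dimension is exactly two. It has a real basis because Eq. (2) is real.

### Transfer matrix

If $(A_+,B_+)$ determines $(A_-,B_-)$, the two are related by a real matrix of determinant $1/u^2>0$. Its singular value decomposition is ${\rm Rot}(\theta)\,{\rm diag}(\sigma_1,\sigma_2)\,{\rm Rot}(-\alpha)$, with $\sigma_1\ge\sigma_2>0$. By Eq. (5), it maps $(\cos\Phi,\sin\Phi)$ to a multiple of $(\cos\Phi_{\rm eff},\sin\Phi_{\rm eff})$. This is Eq. (6), with $\tanh\eta_c=\sigma_2/\sigma_1$.

Otherwise, some real solution has $A_+=B_+=0$ and $(A_-,B_-)\propto(\cos\theta,\sin\theta)$. Equation (S6) then forces $\Phi_{\rm eff}=\theta$ for every solution with nonzero amplitude at $-\infty$. This is Eq. (6) with $\eta_c=0$.

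## Large positive detuning

We write Eq. (2) as $\hat\Lambda\varphi=-(v^2/u^2)(\mu-X_1)\varphi$. By Eq. (S3), $\mu-X_1$ is bounded from $\mathcal X$ to $\mathcal X_0$. Moreover, $\hat\Lambda$ is invertible once $A_+$ and $B_+$ are prescribed. Iteration from $\varphi^{(0)}=\sin(s_0t-\Phi)$ therefore converges for small $v$.

Applying Eqs. (S4) and (S5) to $\varphi^{(0)}$ and $\varphi$ with $X=X_0$ gives, for real $\Phi$ and up to $O(v^4)$,

$$\Phi_{\rm eff}-\Phi=-\frac{2v^2}{\Lambda'}\int dt\,\varphi^{(0)}(\mu-X_1)\varphi^{(0)}=\frac{v^2}{\Lambda'}{\rm Re}\left[e^{-2i\Phi}I(is_0,is_0)-I(is_0,-is_0)\right]. \tag{S7}$$

Here $I(z,z')=\int dt\,p^{z'}(\mu-X_1)p^z$. For $z=\pm is_0$, it is analytic in $|{\rm Re}\,z'|<1$.

For $z=\pm is_0$ and $-1<{\rm Re}\,z'<0$, the two terms of $I$ converge separately. The first is a beta integral,

$$\int dt\,p^{2\sigma}\mu=-\frac{\Gamma(-\sigma)\Gamma(\sigma-\frac12)}{4\sqrt\pi}.$$

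For the second, we use

$$X_1=\frac{2}{\pi\sin2\nu}\int_0^\infty\frac{d\xi}{\xi}\,e^{-\xi(p^2+q^2+\cos^2\nu)}\sinh(2\xi pq\sin\nu),$$

expand the hyperbolic sine, and integrate term by term. Since $(2j+1)!=4^j\,j!\,(3/2)_j$, the result is

$$I(z,z')=-\Gamma(-\sigma)\,B(z,z'). \tag{S8}$$

We have $B(is,-is)=-\Lambda(s)/2$, so the pole at $\sigma=0$ cancels for $s=s_0$. Averaging $I(is_0,-is_0)$ with its conjugate gives ${\rm Re}\,I(is_0,-is_0)=\partial_\sigma B(\sigma+is_0,\sigma-is_0)|_{\sigma=0}$. Comparing Eq. (S7) with Eq. (7) yields Eqs. (12) and (13).

For $M\gg m$, we have $s_0\cos\nu\to W$ and $s_0\Lambda'\to1+W$, where $We^W=1$. The hypergeometric series becomes an integral over $x=j\cos^2\nu$ with weight $x^{-3/2}e^{-x-W^2/4x}$, and the $\sigma$ derivative inserts $\ln x$. The mean logarithm of the energy ratio is then

$$\frac{2(\theta-\alpha)}{s_0}\to v^2\,\frac{2-\gamma_E-\ln2W+e^{2W}E_1(2W)}{1+W}\approx1.18\,v^2,$$

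where $\gamma_E$ is Euler's constant and $E_1$ is the exponential integral.

## Narrow-resonance solution

### Regular solution

Let $y=Rp$. We solve $(y+\hat\Lambda)\varphi_0=0$ by the Mellin method of Refs. [9,10], since we also need the normalization. The ansatz

$$\varphi_0=\int_{{\rm Re}\,z=-1/2}\frac{dz}{2\pi i}\,F(z)\,y^z$$

requires $F(z-1)=-\Lambda(iz)F(z)$. For $-1<{\rm Re}\,z<0$, we take

$$F(z)=\frac{\Gamma(is_0-z)\Gamma(-is_0-z)\Gamma(2+z)}{\Gamma(1-z)}\,e^{h(z)},\qquad h(z)=\frac12\int_{-\infty}^\infty ds\,\ell(s)\cot\pi(z-is). \tag{S9}$$

Under $z\to z-1$, the gamma functions acquire the factor $-(z^2+s_0^2)/(z^2-1)$. The boundary values of $h$ at $z=is$ and $z=is-1$ are, respectively,

$$\mp\frac{\ell(s)}{2}-\frac i2\,\mathcal P\!\!\int ds'\,\ell(s')\coth\pi(s-s').$$

Their difference is $\ell(s)$, so the recurrence holds. In the strip $-1\le{\rm Re}\,z\le0$, the function $F$ has no zeros, has poles only at $\pm is_0$, and is of exact order $e^{-\pi|{\rm Im}\,z|}$ at infinity.

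The first pole to the left is simple and lies at $z=-2$, so $|\varphi_0|\lesssim(1+y)^{-2}$. The poles at $\pm is_0$ give, for $y\to0$,

$$\varphi_0\to\mathcal Ay^{is_0}+{\rm c.c.}\equiv N\sin(s_0t-\Phi_0),\qquad \mathcal A=\frac{\Gamma(-2is_0)\Gamma(2+is_0)}{\Gamma(1-is_0)}\,e^{h(is_0)}.$$

Writing $\Phi_0=s_0\ln(\kappa_0/2)$, the phase of $\mathcal A$ gives Eq. (16). Using $e^{\ell(s_0)}=\Lambda'(1+s_0^2)/2s_0$ and $e^{\ell(0)}=|\Lambda(0)|/s_0^2$, we also obtain

$$N^2=\frac{4\pi}{\Lambda'\sinh2\pi s_0},\qquad \int_0^\infty\varphi_0\,dy=F(-1)=\frac{\pi\sqrt{|\Lambda(0)|}}{\sinh\pi s_0}. \tag{S10}$$

### Response to a source

Consider $1-(1+y)^{-1}X_0$ on functions bounded by a multiple of $\min(y^\beta,1/y)$, with both oscillating amplitudes admitted in the domain at $y\to0$. By the counting rule, its index is $2-1=1$.

Its kernel is spanned by $\varphi_0$. Indeed, $J_T=0$ for any two homogeneous solutions, so their amplitudes at $y\to0$ are proportional. If these amplitudes vanish, the Mellin transform $\tilde F$ of the solution is bounded and analytic in $-1\le{\rm Re}\,z\le0$, and it obeys the same recurrence as $F$. Then $\tilde F/F$ is entire, has period 1, and grows at most as $e^{\pi|{\rm Im}\,z|}$. It is therefore constant, and it vanishes at $z=is_0$.

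The operator is thus onto. For any source with $|\zeta|\le\min(1,y^\beta)$, there is a unique solution of $(y+\hat\Lambda)\rho=\zeta$ such that

$$|\rho|\lesssim\frac1{1+y},\qquad \rho\to-N\delta\cos(s_0t-\Phi_0)\quad(y\to0), \tag{S11}$$

for some number $\delta$. This solution is linear in $\zeta$, and the bound does not involve $R$.

## Undriven atom-dimer problem

### Scattering length

The equation $(\mu-X_1)\chi=0$ describes the undriven system at $a=1$ and at the atom-dimer threshold. Let $\mathcal Y_0$ be the space with norm $\sup(1+p)^\beta|\chi|$. Let $\mathcal Y$ be its extension by one bounded function that equals $p^{is_0}-e^{2i\Phi}p^{-is_0}$ at large $p$. This is the bare boundary condition, including the case $\eta=\infty$.

The operator $1-\mu^{-1}X_1:\mathcal Y\to\mathcal Y_0$ reduces to $\hat\Lambda$ only at large $p$, so it has index $1-1=0$. The condition stated below Eq. (16) is that its kernel is trivial. It then has a bounded inverse $H$.

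An incident wave concentrated at $p=0$, with $\int\varphi\,dp=1$, produces the scattered wave

$$\chi_{ad}=Hj,\qquad j(p)=\lim_{q\to0}\frac{X_1(p,q)}{q\,\mu(p)}.$$

The zero-energy wave function $1-a_{ad}/|\mathbf r|$ has Fourier transform $(2\pi)^3\delta(\mathbf k)-4\pi a_{ad}/k^2$. With $p=k\cos\nu$, this gives

$$\chi_{ad}(p)=-\frac{2a_{ad}}{\pi\cos\nu}+O(p^2). \tag{S12}$$

The remainder follows from $\chi_{ad}=j+\mu^{-1}X_1\chi_{ad}$, since both $X_1/p$ and $\mu/p$ are smooth and even in $p$.

### Absence of threshold states

We now prove that the kernel is trivial for $\eta>0$ and $M\ge4m$. Let $\chi\in\mathcal Y$ be a homogeneous solution. The current $J_T[\chi^*,\chi]$ with $X=X_1$ is constant, and it vanishes as $T\to-\infty$ by Eq. (S3). For $\eta>0$, Eq. (S5) then forces the oscillating amplitude to vanish, so that $\chi\in\mathcal Y_0$.

To exclude such a solution, we use a virial argument. Set $p=\sinh x$, and extend $g=\mu\chi$ to an odd function of $x$. By Eq. (S2),

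$$g=G*[(1+V)g],\qquad V=\frac1{\cosh x-1},$$

with a principal value at $x=0$. Thus $g$ is smooth and decays exponentially, as do its derivatives. It satisfies $(\tau-1-V)g=0$, where $\tau$ is the Fourier multiplier $\tau(s)=1/[1-\Lambda(s)]$.

Pairing this equation with $g$ and with $xg'$ gives $\langle\tau-1-V\rangle=0$ and $\langle s\tau'+xV'\rangle=0$. All integrals converge, since $g=O(x)$ at the origin and its Fourier transform is $1/\tau$ times a bounded smooth function. For normalized $g$, the two identities combine to give

$$2-\langle2\tau-s\tau'\rangle=\langle-xV'-2V\rangle=\left\langle\frac{(x/2)\coth(x/2)-1}{\sinh^2(x/2)}\right\rangle\le\frac13 . \tag{S13}$$

Now set $\bar\nu=\pi/2-\nu$ and $\xi=\bar\nu s$, with $s>0$. Then $\tau=\frac12\sin2\nu\,(s\coth\nu s\,\cosh\xi+s\sinh\xi)$, and

$$\frac{2\tau-s\tau'}{\frac12\sin2\nu}=s\coth\nu s\,(\cosh\xi-\xi\sinh\xi)+\frac{\nu s^2\cosh\xi}{\sinh^2\nu s}+s(\sinh\xi-\xi\cosh\xi).$$

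We bound the three terms separately:

* The first is at most $1/\nu+0.55/\bar\nu$, because $s\coth\nu s\le1/\nu+s$ and $\cosh\xi-\xi\sinh\xi\le1-\xi^2/2$.
* The second is at most $1/\nu$ if $\bar\nu^2\le2\nu^2/3$. This follows by comparing the Taylor coefficients of $\cosh\xi$ and $(\sinh\nu s/\nu s)^2$, using $(n+1)(2n+1)\le6^n$.
* The third is negative.

For $M\ge4m$, we have $\nu>0.927$, $\sin2\nu\le0.96$, and $\bar\nu^2<2\nu^2/3$. Using also $\sin2\nu\le2\bar\nu$, we find

$$2\tau-s\tau'\le\frac{\sin2\nu}{\nu}+0.55<1.6 .$$

The left side of Eq. (S13) then exceeds $0.4$, which is a contradiction. Hence $\chi=0$.

By continuity in $e^{2i\Phi}$, the inverse $H$ is uniformly bounded for $\eta\ge\eta_0$, for any $\eta_0>0$.

## Large negative detuning

We now join the two preceding problems. Since $v^2/u^2=2R$, Eq. (2) is equivalent to the pair

$$(y+\hat\Lambda)\varphi=y\chi,\qquad \frac p2(\varphi-\chi)=(\mu-X_1)\varphi , \tag{S14}$$

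where the second equation defines $\chi$. We take $R\ge2$ and look for a solution with $\chi\in\mathcal Y$.

### Outer equation

For given $\chi$, let $\rho$ be the solution (S11) with source $\zeta=X_0[y\chi/(1+y)]$, which obeys $|\zeta|\lesssim\|\chi\|\min(1,y^\beta)$. Direct substitution shows that the first equation in (S14) is solved by

$$\varphi=\varphi_0+\chi+\mathcal E\chi,\qquad \mathcal E\chi\equiv\rho-\frac{\chi}{1+y}. \tag{S15}$$

Equation (S11) gives $|\mathcal E\chi|\lesssim\|\chi\|/(1+y)$. To improve this at large $p$, we note that

$$(1+y)\,\mathcal E\chi=X_0\mathcal E\chi-\hat\Lambda\chi .$$

Both terms on the right are $\lesssim\|\chi\|(1+p)^{-\beta}$. For the first this follows from $y\ge p$, and for the second from the fact that $\hat\Lambda$ annihilates $p^{\pm is_0}$. Therefore

$$|\mathcal E\chi|\lesssim\frac{\|\chi\|}{(1+p)^\beta(1+Rp)} . \tag{S16}$$

In particular, $\varphi$ obeys the same bare boundary condition as $\chi$.

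At small momenta, $\varphi\to N[\sin(s_0t-\Phi_0)-\delta\cos(s_0t-\Phi_0)]$, so $\delta=\tan(\Phi_{\rm eff}-\Phi_0)$. With $X=X_0$, Eq. (S4) gives $dJ_T[\varphi_0,\varphi]/dT=-y\chi\varphi_0$, and $J_T\to0$ as $T\to\infty$. Equations (S5) and (S10) then yield the exact relation

$$\tan(\Phi_{\rm eff}-\Phi_0)=\frac{\sinh2\pi s_0}{2\pi}\int_0^\infty\varphi_0\,\chi\,dy . \tag{S17}$$

### Inner equation

Inserting Eq. (S15) into the second equation in (S14) gives

$$\chi=H\mathcal N(\varphi_0+\mathcal E\chi),\qquad \mathcal N=\mu^{-1}X_1+\tfrac12\big(\sqrt{1+p^2}-1\big). \tag{S18}$$

By Eq. (S3), $|\mu^{-1}X_1f|\lesssim(1+p)^{-1}\int|f|\,dq$. For $f=\mathcal E\chi$, Eq. (S16) bounds this integral by a multiple of $\|\chi\|\ln R/R$. The second term of $\mathcal N$ is at most $p/2$, so it contributes $O(\|\chi\|/R)$ in $\mathcal Y_0$. Thus

$$\|H\mathcal N\mathcal E\|\lesssim\frac{\ln R}{R},$$

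and the iteration of Eq. (S18) converges for large $R$.

It remains to evaluate the source $\mathcal N\varphi_0$. Equation (3) gives

$$\left|\frac{X_1(p,q)}{q\,\mu(p)}-j(p)\right|\lesssim\frac{\min(q^2,1)}{1+p}.$$

Together with $|\varphi_0|\lesssim(1+Rp)^{-2}$ and $\int\varphi_0\,dp=F(-1)/R$, this shows that $\mathcal N\varphi_0=F(-1)\,j/R+O(R^{-2})$ in $\mathcal Y_0$. Consequently,

$$\chi=\frac{F(-1)}{R}\,\chi_{ad}+O\!\left(\frac{\ln R}{R^2}\right)\quad\text{in }\mathcal Y. \tag{S19}$$

### Dressed parameters

We insert Eq. (S19) into Eq. (S17). By Eq. (S12), replacing $\chi_{ad}(p)$ with $\chi_{ad}(0)$ changes $\int\varphi_0\chi_{ad}\,dy$ only by $O(1/R)$. Hence

$$\Phi_{\rm eff}-\Phi_0=-\frac{\sinh2\pi s_0}{2\pi}\,\frac{2F(-1)^2}{\pi\cos\nu}\,\frac{a_{ad}}{R}+O\!\left(\frac{\ln R}{R^2}\right).$$

By Eq. (S10), the coefficient of $-a_{ad}/R$ is $2|\Lambda(0)|\coth(\pi s_0)/\cos\nu=\mathcal C$. Since $1/R=2u^2/v^2$, this establishes Eqs. (14) and (15).

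Taking the imaginary part gives the first relation in Eq. (17). The second follows on setting $e^{2i\Phi}=0$, for which $\eta_{\rm eff}=\eta_c$ by Eq. (6).
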